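\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\numero}[1]{\stepcounter{section}
\begin{center}{\bf \thesection .\ #1}\end{center}\nopagebreak}
\newcommand{\subnumero}[1]{\begin{center}{\em #1}\end{center}\nopagebreak}
\newcommand{\eop}{\hfill $/\!/\!/$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\cc}{\mathbf{C}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\HH}{\underline{H}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ombar}{\overline{\omega}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
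\end{center}

\section*{Mixed twistor structures on cohomology, without patching or descent}

This note gives a short proof of the main theorem of Simpson's paper
\cite{MTS}, the twistor version of Deligne's theorem on the cohomology of
algebraic varieties \cite{Hodge2} \cite{Hodge3}. A vector bundle on $\pp^1$ is
{\em pure of weight $w$} if it is a sum of copies of $\Oo(w)$. A {\em mixed
twistor structure} (MTS) is a vector bundle $M$ with a finite increasing
filtration $W$ such that each $Gr^W_wM$ is pure of weight $w$. It is regarded as
a structure on the fiber $M_1$ over the point $t=1$.

\medskip
\noindent
{\bf Theorem} (Simpson) {\em Let $U$ be Zariski open in a projective variety or
a compact K\"ahler manifold $X$. If a local system $V$ underlies a
graded-polarizable variation of mixed twistor structure on $X$, then $H^k(U,V)$
carries a natural mixed twistor structure, functorial in $U$.}
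\medskip

The precise statement, Theorem \ref{main} below, contains
\cite[Theorems 4.1, 5.1, 5.2]{MTS}. We also recover the simplicial version
\cite[Theorem 5.4]{MTS}.

The difficulty with an open variety is that one needs the poles $dz/z$ at $t=0$
and the poles $d\overline z/\overline z$ at $t=\infty$. Simpson takes a
logarithmic complex on each affine chart of $\pp^1$, joins them over $\Gm$ by
four filtered quasiisomorphisms, and patches the five complexes by derived
extensions and cones. Mixed coefficients are handled by an induction, and
singular varieties by hypercoverings and cohomological descent. There are later
accounts in \cite{WeiYang} and, for proper varieties, in \cite{Vman}.
Mochizuki's theory \cite{Mochizuki} allows much more general coefficients, at a
much higher cost.

We make two changes. The first is to use a single subcomplex of the de Rham
complex of $U$, defined stalk by stalk. Over $\Gm$ it is generated by smooth
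forms, $\log|z|^2$, $dz/z$ and $d\overline z/\overline z$. This algebra and its
weight filtration are due to Navarro Aznar \cite{Navarro} in the real analytic
case and to Burgos \cite{Burgos} in the smooth case. The closest earlier work is
that of Pridham \cite{Pridham} on homotopy types with semisimple coefficients.
As I recall it, the same algebra is given the twistor differential there, so I
do not claim that idea. But at $t=0$ the differential degenerates to $\delbar$,
and to use the algebra at that point one needs a filtered Dolbeault lemma, which
is the main theorem of \cite{Burgos}. Our observation is that {\em the stalks at
$0$ and $\infty$ may simply be chosen smaller}: holomorphic at $0$,
antiholomorphic at $\infty$. The result is still a complex of sheaves, so there
is nothing to patch. The large algebra now meets only the ordinary differential
$d$, for which the radial homotopy suffices. The same homotopy replaces
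Deligne's comparison of the weight filtration with the canonical filtration.

The second change is to exhibit the cohomology of a singular variety as the
kernel of one map between the cohomologies of two normal crossing varieties.
This takes the place of hypercoverings and descent. The idea of using an
embedded resolution and its trace map comes from El Zein's treatment of mixed
Hodge structures; see \cite{ElZeinLe}.

The proof uses the K\"ahler identities for harmonic bundles, resolution of
singularities, and textbook facts about $\delbar$ and sheaves. From \cite{MTS}
we assume only the definitions. Lemmas \ref{degen} and \ref{pure} are Simpson's,
following Deligne, and we include their short proofs. The sections are as
follows.

{\em \S 1---Filtered complexes on the projective line:} a spectral sequence,
which also gives what we need about morphisms.

{\em \S 2---Variations:} local frames, extension of morphisms, and the pure
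compact case.

{\em \S 3---The logarithmic complex:} its definition, the Poincar\'e lemma and
the residue.

{\em \S 4---Open and singular varieties:} statement and proof of the theorem.

{\em Notations:} spaces are reduced complex analytic spaces with the usual
topology. We write $t=\lambda/\mu$, where $\lambda,\mu$ are sections of $\Oo(1)$
vanishing at $0,\infty$. Every projection to $\pp^1$ is called $\pi$, and $\HH^k$
denotes a cohomology sheaf. Pullbacks of coefficients keep their names.

\numero{Filtered complexes on the projective line}

\begin{lemma}
\label{degen}
{\rm (cf \cite{MTS}, Lemma 5.3)}
Let $C$ be a complex of $\Oo_{\pp^1}$-modules with an increasing filtration $W$.
Suppose, for each $k$, that $\HH^k(W_nC)$ is zero for $n\ll0$ and maps
isomorphically to $\HH^k(C)$ for $n\gg0$. Suppose also that $\HH^k(Gr_nC)$ is
pure of weight $n+k$ for all $n,k$. Then the spectral sequence starting from
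$E_1=\HH^{\cdot}(Gr\,C)$ degenerates at $E_2$, and $\HH^k(C)$ is an MTS, with
$W_{n+k}\HH^k(C)$ the image of $\HH^k(W_nC)$.
\end{lemma}
{\em Proof:}
The differential $d_r$ goes from the position $(n,k)$ to $(n-r,k+1)$. Thus $d_1$
is a map between pure bundles of the same weight, that is, a constant matrix,
and $E_2$ is again pure of weight $n+k$ in position $(n,k)$. For $r\geq2$ the
differential lowers the weight, so it vanishes. Hence the graded pieces of
$\HH^k(C)$ are the terms of $E_2$.
\eop

\begin{corollary}
\label{morph}
Let $g:M\to N$ be a morphism of MTS, with fiber $g_1$ at $1$.

{\rm (i)} Its kernel and cokernel, with the induced filtrations, are MTS whose
fibers are the kernel and cokernel of $g_1$.

{\rm (ii)} If $g_1=0$ then $g=0$. If $g_1$ is bijective then $g$ is an
isomorphism of MTS.

{\rm (iii)} If $g_1$ is injective, any morphism $g':M'\to N$ with
$g'_1(M'_1)\subset g_1(M_1)$ factors through $g$.
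\end{corollary}
{\em Proof:}
Apply the lemma to the complex $M\to N$ in degrees $0,1$, filtered by the
subcomplexes $W_nM\to W_{n+1}N$. The kernel and cokernel are MTS, so $g$ has
constant rank. This gives (i) and the first part of (ii). If $g_1$ is bijective
then the complex is acyclic, so $E_2=0$ and $d_1=Gr(g)$ is bijective. For (iii),
apply (ii) twice: $g'$ maps to zero in ${\rm coker}\,g$, and $M$ is isomorphic to
$\ker(N\to{\rm coker}\,g)$.
\eop

\numero{Variations}

For a complex manifold $X$, let $\Aa^{p,q}_X$ be the sheaf on $X\times\pp^1$ of
smooth $(p,q)$-forms along $X$ which depend holomorphically on $t$. Let
$\xi\Aa_X^{p,q}$ consist of such forms with poles of order at most $p$ at $t=0$
and at most $q$ at $t=\infty$. The sum $\xi\Aa_X$ of these sheaves is a complex
under $d$. Multiplication by $\lambda^p\mu^q$ identifies $\xi\Aa^{p,q}_X$ with
$\Aa^{p,q}_X\otimes\Oo(p+q)$ and $d$ with $\lambda\partial+\mu\delbar$, which is
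the notation of \cite{MTS}.

A {\em variation of mixed twistor structure} is a locally free $\Aa^0_X$-module
$\Ee$, with a filtration $W$ by subbundles which is an MTS on each
$\{x\}\times\pp^1$, and a flat connection $D:\Ee\to\xi\Aa^1_X\otimes\Ee$
preserving $W$. Its de Rham complex is denoted $\xi\Aa_X(\Ee)$, and its flat
sections at $t=1$ form the underlying local system $V$. It is {\em
graded-polarizable} if each $Gr^W_w\Ee$ has the form $H\boxtimes\Oo(w)$, with $D$
identified with $\lambda D'+\mu D''$, for a harmonic bundle $(H,D',D'')$
\cite[\S 3]{MTS}. This condition is preserved by pullback. From now on
``variation'' means graded-polarizable variation of mixed twistor structure.

On a singular space $X$, variations and their morphisms are compatible systems
of such objects on all manifolds mapping to $X$. The underlying local system is
the one on $X$ which pulls back to theirs \cite[\S 5]{MTS}.

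\subnumero{Local frames}

Over $\Gm$ the operator $D$ is a holomorphic family of ordinary flat
connections, so parallel transport gives flat local frames of $\Ee$. Let $\Ll$ be
the sheaf of flat sections. It is locally free over $\pi^{-1}\Oo_{\Gm}$, and
$\Ll/(t-1)\Ll=V$.

For $t\neq\infty$ the operator $D^{0,1}$ has no pole, commutes with $\delbar_t$,
and has square zero. A smooth bundle with an integrable $\delbar$-operator is
holomorphic \cite{KM}, so $\Ee$ has local frames in $\Ff:=\ker D^{0,1}$. By
Dolbeault's lemma, the inclusion of the subcomplex of holomorphic forms
\begin{equation}
\label{dolb}
\xi\Omega_X(\Ff):=\bigoplus_p t^{-p}\,\Omega_X^p\otimes\Ff
\;\subset\;\xi\Aa_X(\Ee)
\end{equation}
is a quasiisomorphism. For $t\neq0$ the same holds for $\Ff':=\ker D^{1,0}$ and
$\xi\overline\Omega_X(\Ff'):=\bigoplus_q t^q\,\overline\Omega{}^q_X\otimes\Ff'$.
All three kinds of frames can be chosen adapted to $W$.

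\begin{lemma}
\label{extend}
Let $\Ee',\Ee$ be variations on a manifold $X$, and let $U$ be the complement of
a divisor. Every morphism $\varphi:\Ee'|_U\to\Ee|_U$ extends uniquely to $X$.
\end{lemma}
{\em Proof:}
A divisor does not disconnect a polydisc. So in flat frames the matrix of
$\varphi$ depends only on $t$, and $\varphi$ extends to $X\times\Gm$. In any
frames near $(x,0)$, Cauchy's formula
$$
\varphi(y,t)=\frac1{2\pi i}\oint\varphi(y,\tau)\,\frac{d\tau}{\tau-t}
$$
holds for $y\in U$, and its right side is smooth for all $y$ near $x$. The same
argument works at $\infty$. Uniqueness and compatibility with $D$ and $W$ follow
by continuity.
\eop

\subnumero{The pure compact case}

\begin{lemma}
\label{pure}
{\rm (cf \cite{MTS}, \S 4)}
If $X$ is a compact K\"ahler manifold and $\Ee$ is pure of weight $w$, then
$R^k\pi_*\xi\Aa_X(\Ee)$ is pure of weight $w+k$.
\end{lemma}
{\em Proof:}
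By partitions of unity on $X$ we may use $\pi_*$ in place of $R\pi_*$. Its term
of degree $k$ consists of holomorphic families of $H$-valued $k$-forms, twisted
by $\Oo(w+k)$. The K\"ahler identities of \cite[\S 2]{HBLS} are
$(D')^*=i[\Lambda,D'']$ and $(D'')^*=-i[\Lambda,D']$. They imply that $D'$ and
$D''$ have the same elliptic Laplacian $\Delta$, and that each anticommutes with
the adjoint of the other. For $D=\lambda D'+\mu D''$ this gives
$$
[D,(D')^*]=\lambda\Delta,\qquad [D,(D'')^*]=\mu\Delta .
$$
The complex is the direct sum of its harmonic part and the orthogonal
complement. If $G$ is the Green operator, the complement is contracted by
$(D')^*G/\lambda$ on one chart of $\pp^1$ and by $(D'')^*G/\mu$ on the other. On
the harmonic part $D=0$, so the cohomology in degree $k$ is the space of harmonic
$k$-forms tensored with $\Oo(w+k)$.
\eop

\numero{The logarithmic complex}

A {\em pair} $(X,U)$ is a closed analytic subset $X$ of a compact K\"ahler
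manifold, together with a Zariski open subset $U\subset X$. A morphism of pairs
is a holomorphic map $X\to X'$ taking $U$ into $U'$. The pair is {\em smooth} if
$X$ is a manifold, not necessarily connected, and $Z=X-U$ is a divisor with
simple normal crossings.

In this section $(X,U)$ is smooth, $j:U\to X$ is the inclusion, and $\Ee$ is a
variation on $X$. Near $x\in X$ take coordinates centered at $x$ with
$Z=\{z_1\cdots z_r=0\}$. For $i\leq r$ put
$$
\omega_i=dz_i/z_i,\qquad u_i=\log|z_i|^2,\qquad\mbox{so that}\quad
du_i=\omega_i+\ombar_i .
$$
Write $\omega_I=\bigwedge_{i\in I}\omega_i$. At the point $(x,t)$ we define
{\em coefficients} and {\em generators} by the following table.
$$
\begin{array}{c|c|c}
 & \mbox{coefficients} & \mbox{generators}\\ \hline
t=0 & \xi\Omega_X(\Ff) & t^{-1}\omega_i\\
t\in\Gm & \xi\Aa_X(\Ee) & \omega_i,\ \ombar_i,\ u_i\\
t=\infty & \xi\overline\Omega_X(\Ff') & t\,\ombar_i
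\end{array}
$$
Let $P_mK(\Ee)\subset j_*\xi\Aa_U(\Ee)$ be the subsheaf of sections whose germ at
every point is a finite sum of terms $\gamma\wedge\alpha$, with $\alpha$ a
coefficient and $\gamma$ a product of at most $m$ generators. These are
subcomplexes of $\pi^{-1}\Oo$-modules, and $K(\Ee)$ is their union.

An expression allowed in the first or third row is allowed in the second row for
nearby $t$. It also remains allowed when $x$ moves. Therefore {\em the stalks
are exactly those prescribed by the table}. Under a change of coordinates or a
morphism of smooth pairs, $z_i$ becomes a unit times a monomial, so each
generator becomes an expression of degree at most one in the new generators.
Thus $(K(\Ee),P)$ is well defined and compatible with pullback.

\subnumero{The Poincar\'e lemma}

\begin{lemma}
\label{poincare}
At a point of $X\times\Gm$, the cohomology of the stalk of $P_mK(\Ee)$ is the
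stalk of $\bigoplus_{|I|\leq m}\omega_I\otimes\Ll$. Over $\Gm$, restriction to
$U$ gives a quasiisomorphism $K(\Ee)\simeq Rj_*(\Ll|_U)$.
\end{lemma}
{\em Proof:}
Using a flat frame we may assume $\Ee=\Aa_X^0$ and $D=d$. Let $Q_m$ be spanned by
the terms $\gamma\wedge\alpha$ of $P_m$ in which $\alpha$ is a function of $t$
alone. Let $N_m$ be spanned by those in which $\alpha$ is a form of positive
degree or a function vanishing at $z=0$. Both are subcomplexes, and
$P_m=Q_m+N_m$.

Put $\rho_s(z)=sz$ for $0<s\leq1$. Then $\rho_s^*$ fixes $\omega_i$ and
$\ombar_i$, and adds $2\log s$ to $u_i$. For $\alpha$ as in the definition of
$N_m$, the form $s^{-1}\rho_s^*\alpha$ is smooth up to $s=0$. Hence
$\rho_s^*\beta\to0$ pointwise on $U$ as $s\to0$ if $\beta\in N_m$, whereas
$\rho_s^*\beta$ is a polynomial in $\log s$ if $\beta\in Q_m$. So
$P_m=Q_m\oplus N_m$.

Let $\iota$ be contraction with the real radial vector field. It sends $\omega_i$
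and $\ombar_i$ to $1$, and it preserves $N_m$. Since the powers of $\log s$ are
integrable, the operator
$$
h\beta=\int_0^1\rho_s^*(\iota\beta)\,\frac{ds}{s}
$$
is defined on $N_m$ and preserves it. Cartan's formula gives
$(dh+hd)\beta=\int_0^1\frac{d}{ds}\rho_s^*\beta\,ds=\beta$. Thus $N_m$ is
acyclic.

The complex $Q_m$ is the part of degree at most $m$ in the generators of
$$
\Oo_{\pp^1,t}\otimes\textstyle\bigwedge(\omega_1,\ldots,\omega_r)\otimes
\cc[u_1,\ldots,u_r,du_1,\ldots,du_r].
$$
The last factor is the polynomial de Rham complex, whose homogeneous parts of
positive degree are acyclic. This proves the first assertion.

On $U\times\Gm$ the complex $K(\Ee)$ is the de Rham resolution of $\Ll$. The
second assertion follows because the $\omega_I$ are also a basis for the
cohomology of $U$ intersected with a small polydisc around $x$.
\eop

\subnumero{The residue}

Order the components of $Z$. For a set $I$ of components let $Z_I$ be their
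intersection, with $Z_\emptyset=X$. Identify $\Oo(2m)$ with the sheaf of
functions having poles of order at most $m$ at $0$ and $\infty$.

\begin{proposition}
\label{residue}
There is a quasiisomorphism on $X\times\pp^1$
$$
\Res:Gr^P_mK(\Ee)\longrightarrow
\bigoplus_{|I|=m}\xi\Aa_{Z_I}(\Ee)\otimes\Oo(2m)[-m].
$$
\end{proposition}
{\em Proof:}
Write $\beta\in P_m$ as $\sum\gamma\wedge\alpha$. In each $\gamma$ substitute $0$
for $u_i$ and $-\omega_i$ for $\ombar_i$. Define $\Res_I\beta$ to be the
resulting factor of $\omega_I$, pulled back to $Z_I$. The generators contribute
$t^{-m}$ at $0$ and $t^m$ at $\infty$, which accounts for $\Oo(2m)$.

This does not depend on the expression for $\beta$. Indeed, for $t\in\Gm$ and on
the dense part of $Z_I$ which meets no other component, it is a limit of fiber
integrals:
$$
\Res_I\beta=\lim_{\epsilon\to0}\;(2\pi\sqrt{-1})^{-m}
\int_{|z_i|=\epsilon,\ i\in I}\beta .
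$$
To see this, note that a term is $O(\epsilon|\log\epsilon|^m)$ after integration
unless $\gamma$ contains $\omega_i$ or $\ombar_i$ for every $i\in I$. In that case
$\gamma$ contains nothing else, and $\ombar_i=-\omega_i$ on the torus.

The residue vanishes on $P_{m-1}$. It is independent of the coordinates, since a
change of coordinates alters $\gamma\wedge\alpha$ by an element of $P_{m-1}$. It
is a map of complexes, since the substitution kills $du_i$.

We check on stalks that it is a quasiisomorphism. Over $\Gm$, Lemma
\ref{poincare} shows that the source has cohomology
$\bigoplus_{|I|=m}\omega_I\otimes\Ll$. The residue maps this isomorphically to
$\bigoplus_{|I|=m}\Ll|_{Z_I}$, the cohomology of the target.

At $t=0$, expand in power series in a frame of $\Ff$. Since $z_i\omega_i=dz_i$
and $\omega_i\wedge dz_i=0$, an element of $Gr^P_m$ has a unique expression
$\sum_{|I|=m}t^{-m}\omega_I\wedge\alpha_I$ in which $\alpha_I$ involves neither
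$z_i$ nor $dz_i$ for $i\in I$. So the residue is an isomorphism onto
$\bigoplus_I t^{-m}\xi\Omega_{Z_I}(\Ff)[-m]$, and we conclude by (\ref{dolb})
for $Z_I$. The case $t=\infty$ is symmetric.
\eop

\numero{Open and singular varieties}

Given two pairs, call a holomorphic map $f:U\to U'$ {\em meromorphic at
infinity} if the closure of its graph in $X\times X'$ is analytic. Every
algebraic map has this property.

\begin{theorem}
\label{main}
{\rm (\cite{MTS}, Theorems 4.1, 5.1, 5.2)}
Let $(X,U)$ be a pair, and $\Ee$ a variation on $X$ with underlying local system
$V$. Then $H^k(U,V)$ is the fiber at $1$ of a mixed twistor structure
$M^k(U,\Ee)$, with the following properties.

{\rm (a)} Let $(X',U',\Ee')$ be another such triple, let $f:U\to U'$ be
meromorphic at infinity, and let $\varphi:f^*\Ee'\to\Ee|_U$ be a morphism. The
induced map $H^k(U',V')\to H^k(U,V)$ underlies a unique morphism of MTS. In
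particular $M^k(U,\Ee)$ is functorial, and independent of the compactification.

{\rm (b)} If the pair is smooth, $M^k(U,\Ee)$ is the higher direct image
$R^k\pi_*K(\Ee)$ of the de Rham complex with logarithmic poles. Over $\Gm$ this
is the higher direct image of the full de Rham complex of $\Ee|_U$.

{\rm (c)} If $U=X$ is smooth and $\Ee$ is pure of weight $w$, then $M^k(X,\Ee)$ is
pure of weight $w+k$.
\end{theorem}

{\em Remark:} We have made explicit three conventions of
\cite[Theorems 5.1, 5.2]{MTS}. Graded-polarizability is used in their proofs.
The de Rham complex is taken with logarithmic poles there too, and has to be: for
$U=\cc$ the forms $t^{-1}g(z)dz$, with $g$ entire, would otherwise give
infinite-dimensional torsion at $t=0$. Finally, K\"ahler compactifications are
compared only when they are bimeromorphic, as is already necessary in Hodge
theory. A normal crossing divisor which is not simple becomes so after blowing
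up, without changing $U$.

\subnumero{Smooth simplicial pairs}

\begin{proposition}
\label{simp}
Let $\Ee$ be a variation on a smooth simplicial pair $(Y_\cdot,U_\cdot)$. Then
$H^k(U_\cdot,V)$ is the fiber at $1$ of an MTS. It is functorial for morphisms of
smooth simplicial pairs, and for morphisms of variations defined on $U_\cdot$.
\end{proposition}
{\em Proof:}
Let $K_s$ be the complex $K(\Ee)$ on $Y_s\times\pp^1$. Following the diagonal
filtration of \cite{Hodge3}, put
$$
W_nK_s=\sum_{m+w=n+s}P_mK(W_w\Ee).
$$
Frames adapted to the filtration of $\Ee$ show that
$$
Gr_nK_s=\bigoplus_{m+w=n+s}Gr^P_mK(Gr^W_w\Ee).
$$
Let $C$ be the filtered total complex of the $R\pi_*K_s$, computed with
Godement resolutions. The face maps send $W_nK_s$ into $W_{n-1}K_{s+1}$, so they
vanish on $Gr\,C$. Writing $Z_{s,I}$ for the boundary intersections in $Y_s$,
Proposition \ref{residue} gives
$$
\HH^k(Gr_nC)=\bigoplus_s\ \bigoplus_{m+w=n+s}\ \bigoplus_{|I|=m}
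R^{k-s-m}\pi_*\,\xi\Aa_{Z_{s,I}}(Gr^W_w\Ee)\otimes\Oo(2m).
$$
This sum is finite. By Lemma \ref{pure} each term is pure of weight
$$
(k-s-m)+w+2m=n+k .
$$
In a given degree only finitely many $s$ matter. For each of them $W_nK_s$ is
zero for $n\ll0$. It is quasiisomorphic to $K_s$ for $n\gg0$, because $Z_{s,I}$
is empty for large $|I|$. So Lemma \ref{degen} applies, and $\HH^k(C)$ is an MTS.

Over $\Gm$, Lemma \ref{poincare} identifies $\HH^k(C)$ with the $k$-th direct
image of $\Ll$ from $U_\cdot\times\Gm$. Take the long exact sequence of
$$
0\longrightarrow\Ll\stackrel{t-1}{\longrightarrow}\Ll\longrightarrow
V\longrightarrow0 .
$$
As $\HH^{k+1}(C)$ has no torsion, the fiber of $\HH^k(C)$ at $1$ is
$H^k(U_\cdot,V)$. The filtered complex $C$ and this identification are
functorial. Morphisms of variations on $U_\cdot$ extend to $Y_\cdot$ by Lemma
\ref{extend}, compatibly with the face maps by uniqueness.
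\eop

The same calculation with only the column $s=0$ makes $R^k\pi_*K(\Ee)$ an MTS for
a single smooth pair. By Corollary \ref{morph}(ii), projection onto that column
identifies it with the MTS of the constant simplicial pair.

\subnumero{Normal crossing varieties}

Call $(X,U)$ a {\em crossing pair} if every intersection $B$ of one or more
irreducible components of $X$ gives a smooth pair $(B,B\cap U)$. If the
components are $B_i$, the nerve
$$
Y_s=\coprod_{i_0,\ldots,i_s}B_{i_0}\cap\cdots\cap B_{i_s}
$$
is a smooth simplicial pair. Its open part has cohomology $H^k(U,V)$, by
Mayer--Vietoris for a finite closed covering. Proposition \ref{simp} therefore
defines $M^k(U,\Ee)$. A morphism of crossing pairs takes each component into
some component, so it lifts to the nerves. Hence (a) holds when $f$ is a
morphism of crossing pairs.

\subnumero{The general case}

Call a proper map $a:\widetilde U\to U$ {\em split} if $\cc_U\to Ra_*\cc$ has a
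left inverse in the derived category. Tensor this inverse with a local system
$V$ and use proper base change. For every $T\to U$ we obtain a map
$$
r_T:H^k(T\times_U\widetilde U,V)\longrightarrow H^k(T,V),
$$
natural in $T$ and left inverse to pullback. In particular $a$ and all its base
changes are injective on cohomology. Moreover the sequence
\begin{equation}
\label{equal}
0\longrightarrow H^k(U,V)\stackrel{a^*}{\longrightarrow}H^k(\widetilde U,V)
\xrightarrow{\;p_1^*-p_2^*\;}H^k(\widetilde U\times_U\widetilde U,V)
\end{equation}
is exact. Indeed, if $p_1^*c=p_2^*c$ then
$c=r_{\widetilde U}\,p_1^*c=r_{\widetilde U}\,p_2^*c=a^*r_Uc$.

\begin{lemma}
\label{cover}
Every pair $(X,U)$ receives a morphism from a crossing pair
$(\widetilde X,\widetilde U)$ such that $\widetilde U\to U$ is proper and split.
\end{lemma}
{\em Proof:}
Let $S$ be a compact K\"ahler manifold containing $X$. Replacing $S$ by
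$S\times\pp^1$, we may assume $X$ nowhere dense. By Hironaka's principalization
theorem \cite{Hironaka} \cite{BM}, there is a composition of blow-ups with smooth
centers $b:\widetilde S\to S$ such that $b^{-1}(X)$ and $b^{-1}(X-U)$ are
divisors with simple normal crossings. The manifold $\widetilde S$ is again
K\"ahler. Let $\widetilde X$ be the union of the components of the first divisor
which are not in the second, and let $\widetilde U=b^{-1}(U)$. This is a crossing
pair.

Since $b$ has degree one, pulling back a smooth form on an open subset of $S$ and
pushing it forward as a current returns the same form. Forms and currents both
resolve $\cc_S$, so $b$ is split. Hence so is its base change
$\widetilde U\to U$.
\eop

We call such a morphism a {\em crossing cover}.

\medskip
\noindent
{\em Proof of Theorem \ref{main}:}
Choose a crossing cover $\widetilde U\to U$, and then a crossing cover
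$\widehat U\to\widetilde U\times_U\widetilde U$. The fiber product is
compactified by $\widetilde X\times_X\widetilde X$, so both projections
$\widehat U\to\widetilde U$ come from morphisms of crossing pairs. Define
$$
M^k(U,\Ee)=\ker\Big(p_1^*-p_2^*:M^k(\widetilde U,\Ee)\longrightarrow
M^k(\widehat U,\Ee)\Big).
$$
This is an MTS by Corollary \ref{morph}(i). Its fiber at $1$ is $H^k(U,V)$, by
(\ref{equal}) and because the second cover is injective on cohomology.

For (a), make any such choices for $U$ and for $U'$. The space
$\widetilde U\times_{U'}\widetilde U'$ is the open part of a pair, namely the
inverse image in $\widetilde X\times\widetilde X'$ of the closure of the graph of
$f$. Let $T$ be a crossing cover of it. The case of crossing pairs gives
morphisms of MTS
$$
M^k(U,\Ee)\stackrel{g}{\longrightarrow}M^k(T,\Ee)
\stackrel{g'}{\longleftarrow}M^k(U',\Ee'),
$$
where $g'$ uses $\varphi$. The map $T\to U$ is a composition of three split maps,
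so $g_1$ is injective. Also $g'_1$ is the map $H^k(U',V')\to H^k(U,V)$ followed
by $g_1$. Corollary \ref{morph}(iii) gives the required morphism. It is unique by
Corollary \ref{morph}(ii), and therefore compatible with composition. Taking $f$
and $\varphi$ to be identities shows that $M^k(U,\Ee)$ depends neither on the
covers nor on the compactification.

For a smooth pair both covers may be taken to be the identity, so
$M^k(U,\Ee)=R^k\pi_*K(\Ee)$. With Lemma \ref{poincare} this proves (b). In case
(c) the filtration of $K(\Ee)$ has its only jump at $w$, so that of $M^k(X,\Ee)$
has its only jump at $w+k$.
\eop

{\em Remark:} The structure obtained is the one constructed in \cite{MTS}. For
$t\neq\infty$, the holomorphic logarithmic complex used there is a subcomplex of
$K(\Ee)$. The inclusion is a filtered quasiisomorphism by Proposition
\ref{residue} and (\ref{dolb}). The same holds on the other chart, and both
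complexes are identified with $Rj_*\Ll$ over $\Gm$. This gives the comparison for
smooth simplicial pairs, and the general case follows by functoriality from the
inclusion $M^k(U,\Ee)\subset M^k(\widetilde U,\Ee)$.

\subnumero{Singular simplicial schemes}

For completeness we deduce the simplicial version. This is the only place where
hypercoverings appear.

\begin{corollary}
{\rm (\cite{MTS}, Theorem 5.4)}
Let $U_\cdot$ be a simplicial open subscheme of a simplicial projective scheme
$X_\cdot$, and let $\Ee$ be a variation on $X_\cdot$. Then $H^k(U_\cdot,V)$
carries an MTS, functorial in $U_\cdot$ and $\Ee$.
\end{corollary}
{\em Proof:}
We use the same resolutions as \cite{MTS}, from
\cite[5.3.5, 6.2.5--6.2.8, 8.3.6]{Hodge3}. There is a smooth simplicial pair $Y$
over $(X_\cdot,U_\cdot)$ whose open part is the diagonal of a degreewise proper
hypercovering of $U_\cdot$. It has the same cohomology as $U_\cdot$ with
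coefficients in any local system. Given $f:U_\cdot\to U'_\cdot$ and such
resolutions $Y,Y'$, there is a third resolution $Y''$ of $(X_\cdot,U_\cdot)$
mapping to both, compatibly with $f$. It is obtained by refining the fiber
product of the two hypercoverings over $U'_\cdot$.

Proposition \ref{simp} for $Y$ defines the MTS. The map $Y''\to Y$ induces an
isomorphism of MTS by Corollary \ref{morph}(ii), so $Y''\to Y'$ gives the
morphism attached to $f$ and a morphism of variations. Independence of the
choices follows from uniqueness, as before.
\eop

\end{document}
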